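# Maximum entropy estimates for the number of integer points in polytopes, vector partitions, and multi-way contingency tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $m\times n$ integer matrix whose columns generate a normal semigroup. For every $b$, we estimate the number of non-negative integer solutions of $Ax=b$ within a factor of $(4n/m)^{6m}$ by solving a convex optimization problem. The factor depends neither on $b$ nor on the entries of $A$. Normality is necessary, and unless $\mathrm P=\mathrm{NP}$ no polynomial time algorithm improves the factor by more than a constant in the exponent. Estimates of this kind were known for two-way contingency tables, integer flows and totally unimodular matrices. Ours applies also to multi-way tables with arbitrary margins in any decomposable model, and to the Kostant partition functions of all root systems. The proof rests on a probabilistic form of the Shapley–Folkman lemma.

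## 1. Introduction and main results

Let $A$ be an $m\times n$ integer matrix of rank $m\ge1$ with columns $a_1,\dots,a_n$. We assume throughout that $x=0$ is the only non-negative solution of $Ax=0$. Then
$$P(b)=\{x\in\mathbb R^n:\ Ax=b,\ x\ge0\}$$
is bounded for every $b$. We write $\#(b)$ for the number of integer points in $P(b)$. Suitable choices of $A$ make $\#(b)$ the number of contingency tables, of integer flows, of multigraphs with given degrees, or of partitions of a vector.

Let $\mathcal C$ be the convex cone and $\Lambda$ the lattice generated by $a_1,\dots,a_n$. Clearly, $\#(b)=0$ unless $b\in\mathcal C\cap\Lambda$. The matrix $A$ is called *normal* if $\#(b)>0$ for all $b\in\mathcal C\cap\Lambda$.

For $x\ge0$ put $g(x)=(x+1)\ln(x+1)-x\ln x$, and for a vector put $g(x)=\sum_j g(x_j)$. This function is strictly concave, so for $b\in\mathcal C$ it attains its maximum on $P(b)$ at a unique point $z=(z_1,\dots,z_n)$. Call $J\subset\{1,\dots,n\}$ a *basis* if the vectors $a_j$, $j\in J$, form a basis of $\mathbb R^m$. We define
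$$\rho=\rho(b)=e^{g(z)}\qquad\text{and}\qquad \delta=\delta(b)=\max_{\text{bases }J}\ \prod_{j\in J}(1+z_j).$$

**(1.1) Theorem.** *Suppose that $A$ is normal. Then for every $b\in\mathcal C\cap\Lambda$ we have*
$$\frac{\rho}{\delta}\ \ge\ \#(b)\ \ge\ \left(\frac{m}{4n}\right)^{6m}\frac{\rho}{\delta}.$$

The new part is the lower bound. The upper bound holds for all $A$ and is due to Shapiro [Sha10]. Experimenting with two-way tables, he observed that its error seemed to depend mainly on the dimensions and not on the size of the margins. Theorem 1.1 gives an error bound of this kind for every normal matrix.

The estimate is computable in deterministic polynomial time. If $N$ bounds the coordinates of the points of $P(b)$, then $-g''\ge(N+1)^{-2}$ in the relevant range. Hence the ellipsoid method [GLS88] finds $z$ to any accuracy, and then the greedy algorithm finds $\delta$. Since $\delta\le(N+1)^m$, we also have the cruder form
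$$\rho\ \ge\ \#(b)\ \ge\ (N+1)^{-m}(4n)^{-6m}\rho. \tag{1.1.1}$$

For two-way tables, an estimate of the form (1.1.1) is the main result of Barvinok [Bar09], who proved it also for integer flows. His proof uses the van der Waerden bound for permanents. Brändén, Leake and Pak [BLP23] sharpened it by means of Lorentzian polynomials. The most general result known to us is that of Leake and Mohammadi Yekta [LM26]:
$$\#(b)\ \ge\ e^{-m}\left(1+\|b\|_1\right)^{-m}\rho\qquad\text{for totally unimodular }A.$$
They deduce it from the log-concavity of $\#(b)$ along lines. That property fails for normal matrices, already for $A=(1\ \ 2)$, where $\#(0)=\#(1)=1$ and $\#(2)=2$.

For general matrices, Barvinok and Hartigan [BH10] introduced the maximum entropy method and obtained an asymptotic formula under analytic hypotheses that ensure a local limit theorem. Benson-Putnins [Ben14] proved such a formula for multi-way tables under restrictions on the margins. Theorem 1.1 is less precise than these formulas, but it asks nothing of $b$. It can be viewed as a discrete counterpart of the volume estimate of Barvinok and Rudelson [BR21].

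Normality cannot be dropped. Since $g(x)\ge\ln(1+x)$, we have $\rho/\delta\ge1$ for all $b\in\mathcal C$. Thus *an inequality $\#(b)\ge c\,\rho/\delta$ holds on $\mathcal C\cap\Lambda$ with some constant $c=c(A)>0$ if and only if $A$ is normal*. Nor is it enough to assume that $\#(b)>0$. For $k\ge2$, the equation
$$(k+1)x_0+k(x_1+\dots+x_k)=k^2-1$$
has exactly one non-negative integer solution, since $x_0\equiv-1 \bmod k$. But the point $x_0=0$, $x_1=\dots=x_k=1-k^{-2}$ shows that $\rho/\delta\ge3^k/(k+1)$.

Our second result says what $\rho$ counts when nothing is known about $A$.

**(1.2) Theorem.** *Let $A$ be a real $m\times n$ matrix of rank $m\ge1$, and suppose that $P(b)$ is non-empty and bounded. Let $L(b)$ be the number of non-negative integer vectors $y$ such that $y\le x$ coordinatewise for some $x\in P(b)$. Then*
$$\rho\ \ge\ L(b)\ \ge\ 2^{-m}\left(\frac{m}{en}\right)^{3m}\rho.$$

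We have not optimized the constants in these theorems. The shape of the error, however, is the best possible for an efficiently computable estimate.

**(1.3) Theorem.** *There is an absolute constant $\epsilon>0$ such that it is NP-hard to approximate $\#(b)$ within a factor of $(4n/m)^{\epsilon m}$, even for normal matrices $A$ with entries $0$ and $1$ and for $b=(1,\dots,1)$.*

The proof works both for $n/m$ of the order of a large constant and for $n/m$ of the order of any fixed power of $m$. Thus, unless $\mathrm P=\mathrm{NP}$, the best polynomial time approximation factor for normal matrices is $(4n/m)^{\Theta(m)}$. Special matrices may admit much better algorithms: for two-way tables, fully polynomial randomized approximation schemes were found recently, see [OAI26] and [CL26].

In Section 2, we give examples and show that the exponential attraction of margins found in [Bar09] occurs in every decomposable model of multi-way tables.

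In Section 3, we state the main tool, a rounding theorem for sums of independent random vectors.

Section 4 collects preliminaries, and Section 5 proves the rounding theorem.

Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

## 2. Examples and the attraction of margins in multi-way tables

**(2.1) Normal matrices.** If $P(b)$ contains a point with all coordinates at least $c>0$, then $\ln\rho\ge n\,g(c)$, while the logarithmic error in Theorem 1.1 is $O(m\ln(4n/m))$. So the theorem is most informative when $n$ is much larger than $m$. Besides unimodular matrices, it covers the following cases.

*Vector partitions.* If every column of $A$ is a non-negative integer combination of the columns in one fixed basis, then $A$ is normal. This includes the positive roots of any root system, where the simple roots form such a basis and $\#(b)$ is the Kostant partition function. For the classical root systems of rank $m$ we have $n\le m^2$, so the error is at most $(4m)^{6m}$ for every $b$. After adding slack variables, it also includes all systems $Bx\le b$ in which $B$ is a non-negative integer matrix without zero columns.

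*Multigraphs.* The vertex-edge incidence matrix of a connected graph is normal if every two vertex-disjoint odd cycles are joined by an edge [OH98]. Here $\#(b)$ counts multigraphs with degree sequence $b$ supported on the graph.

*Sums of lattice points.* Let a lattice polytope $Q$ have the integer decomposition property, and let the columns of $A$ be the vectors $(1,v)$ for the lattice points $v\in Q$. Then $A$ is normal, and $\#(k,w)$ counts the unordered ways of writing $w$ as a sum of $k$ lattice points of $Q$.

When the rows of $A$ are dependent, we delete the redundant ones.

**(2.2) Decomposable models.** Consider $d$-way arrays $x$ with $n$ cells. For $F\subset\{1,\dots,d\}$, the *margin* $x_F$ is obtained by summing $x$ over all indices outside $F$. Let $n_F$ be the number of cells of $x_F$, so $n_\emptyset=1$.

Sets $F_1,\dots,F_r$ covering $\{1,\dots,d\}$ form a *decomposable model* if, for each $l\ge2$, the set
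$$S_l=F_l\cap(F_1\cup\dots\cup F_{l-1})$$
lies in one of the earlier sets $F_{l'}$, see [Lau96]. The basic example is $F_l=\{l\}$.

Let us prescribe non-negative integer margins $b_{F_1},\dots,b_{F_r}$ with total sum $N>0$. We assume that they are consistent, that is, $b_{F_l}$ and $b_{F_{l'}}$ have the same $S_l$-margin $b_{S_l}$. Let $\#(b)$ be the number of non-negative integer tables with these margins. The rank of the system is at most
$$M=n_{F_1}+\dots+n_{F_r}.$$

The system is normal. Indeed, every point of $\mathcal C\cap\Lambda$ is a consistent family of non-negative integer margins. Suppose that an integer table on the indices $F_1\cup\dots\cup F_{l-1}$ has been constructed. To extend it to $F_l$ we need, for each cell of the $S_l$-margin, a two-way table with prescribed row and column sums of equal total. Such a table exists.

Hence Theorem 1.1 applies to all margins. For instance, for fixed $d$ it counts $k\times\dots\times k$ tables with prescribed one-dimensional margins within a factor of $k^{O(k)}$.

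The number of tables with one prescribed margin $b_F$ is
$$T(b_F)=\prod_u\binom{b_F(u)+k-1}{k-1},\qquad k=\frac n{n_F},$$
where $u$ runs over the cells of the margin. If the margins of a uniformly random table were conditionally independent given the margins $b_{S_l}$, then $\#(b)$ would be equal to
$$G(b)=\frac{\prod_{l\ge1}T(b_{F_l})}{\prod_{l\ge2}T(b_{S_l})}.$$
For two-way tables this is the heuristic of Good [Goo76].

For a non-negative array $w$, let $w^*$ be the array with entries $\prod_{l\ge1}w_{F_l}\big/\prod_{l\ge2}w_{S_l}$, where $0/0=0$. It has the same margins $w_{F_l}$ as $w$ and depends only on them. Put $\Phi(w)=\sum w\ln w$, the sum being over all cells, and
$$D(w)=\Phi(w)-\sum_{l\ge1}\Phi(w_{F_l})+\sum_{l\ge2}\Phi(w_{S_l})=\sum w\ln\frac{w}{w^*}.$$
Then $D(w)\ge0$, with equality if and only if $w=w^*$. Let $y$ be the array with margins $b$ such that $y=y^*$, and let $\mathbf 1$ be the array of all $1$'s.

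**(2.3) Corollary.** *For all consistent margins in a decomposable model we have*
$$\#(b)\ \ge\ \bigl(4(N+n)\bigr)^{-9M}\,e^{D(y+\mathbf 1)}\,G(b).$$

*Proof.* For $F$ among the sets $F_l$ and $S_l$, put
$$h_F=\Phi\bigl((y+\mathbf 1)_F\bigr)-\Phi(y_F)-\Phi(\mathbf 1_F)=\sum_u k\,g\!\left(\frac{b_F(u)}{k}\right),\qquad k=\frac n{n_F}.$$
The standard inequalities $(s+k+1)^{-1}e^{kg(s/k)}\le\binom{s+k}{k}\le e^{kg(s/k)}$ give
$$(N+n+1)^{-2n_F}e^{h_F}\ \le\ T(b_F)\ \le\ e^{h_F}.$$
Since $g(y)=\Phi(y+\mathbf 1)-\Phi(y)-\Phi(\mathbf 1)$ and $D(y)=D(\mathbf 1)=0$, we have
$$g(y)-\sum_{l\ge1}h_{F_l}+\sum_{l\ge2}h_{S_l}=D(y+\mathbf 1).$$
It remains to use $\rho\ge e^{g(y)}$, inequality (1.1.1), and $\sum_l n_{S_l}\le M$. ∎

Following [Bar09], let us replace every value of every index by $t$ copies, so that each entry of $y$ is repeated $t^d$ times. Then $n$, $N$ and $D(y+\mathbf 1)$ are multiplied by $t^d$. If no $F_l$ is the whole index set, then $M=O(t^{d-1})$. For the resulting margins $b^{(t)}$ we obtain
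$$\liminf_{t\to\infty}\ t^{-d}\ln\frac{\#(b^{(t)})}{G(b^{(t)})}\ \ge\ D(y+\mathbf 1).$$
Thus, unless $(y+\mathbf 1)^*=y+\mathbf 1$, the heuristic is too small by a factor exponential in the number of cells. For $F_l=\{l\}$, this happens as soon as two of the margins are non-constant.

**(2.4) Two further consequences.** Let $A$ be normal. The function $\ln\rho(b)$ is concave. Hence, for every convex combination $b=\sum\alpha_ib_i$ with $b$ and all $b_i$ in $\mathcal C\cap\Lambda$, we have
$$\#(b)\ \ge\ \frac1{\delta(b)}\left(\frac m{4n}\right)^{6m}\prod_i\#(b_i)^{\alpha_i}.$$
This extends the approximate Brunn–Minkowski inequality of [Bar07] to normal matrices. Whether the factor in front can be removed for two-way tables, as asked there, is not decided here.

Next, let $\xi$ be a vector of independent geometric random variables with expectations $z_j$. By Lemma 4.2 below, the probability of any event under the uniform distribution on $P(b)\cap\mathbb Z^n$ is at most $\delta\,(4n/m)^{6m}$ times its probability for $\xi$. Large deviation bounds for independent variables therefore carry over to a random integer point. For two-way tables, this transfer was used in [Bar10].

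## 3. Rounding a sum of independent random vectors

The Shapley–Folkman lemma [Sta69] says that a point in the convex hull of a sum of $n$ sets in $\mathbb R^m$ is a sum of $n$ points, of which all but $m$ lie in the sets themselves and the rest lie in their convex hulls. We need many such representations, not just one. It turns out that they can be spread as thinly as a product measure.

**(3.1) Theorem.** *Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^m$. Suppose that each $X_j$ either takes finitely many values or is a fixed vector multiplied by an integer random variable with finite expectation. Let $K_j$ be the convex hull of the set of values of $X_j$.*

*Then there exist a random set $I\subset\{1,\dots,n\}$ with $|I|\le m$ and random vectors $V_j\in K_j$ such that:*

1. *we always have $V_1+\dots+V_n=\mathbf E\,(X_1+\dots+X_n)$;*
2. *for $j\notin I$, the vector $V_j$ is one of the values of $X_j$;*
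3. *for every $S\subset\{1,\dots,n\}$ and all $x_j\in\mathbb R^m$, $j\in S$, we have*
$$\mathbf{Pr}\bigl\{S\cap I=\emptyset\ \text{ and }\ V_j=x_j\text{ for all }j\in S\bigr\}\ \le\ \prod_{j\in S}\mathbf{Pr}\{X_j=x_j\}.$$

Rounding procedures that preserve linear equations and keep approximate forms of independence were constructed in [HPST17] and [Ban19]. Here we need exactly $m$ exceptions and no loss in Part 3.

We choose $(V_1,\dots,V_n)$ by picking a vertex of a certain polytope with probability proportional to the volume of the corresponding cone in the polar polytope. These probabilities are the Wachspress–Warren barycentric coordinates, see [War96] and [JSWD05]. What has to be proved about them is Part 3.

**(3.2) Corollary.** *In the setting of Theorem 3.1, let $n\ge m$. For an $m$-subset $J\subset\{1,\dots,n\}$, let $\mathcal E_J$ be the event that*
$$\mathbf E\,(X_1+\dots+X_n)\ \in\ \sum_{j\notin J}X_j+\sum_{j\in J}K_j.$$
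*Then $\sum_J\mathbf{Pr}\,\mathcal E_J\ge1$.*

*Proof.* Apply Part 3 to the complement of $J$ and sum over the values $(x_j)_{j\notin J}$ for which $\mathcal E_J$ holds. We get $\mathbf{Pr}\{I\subset J\}\le\mathbf{Pr}\,\mathcal E_J$. Every value of $I$ lies in some $J$. ∎

So with probability at least $\binom nm^{-1}$, the sum can be made exactly equal to its expectation by changing $m$ summands within their convex hulls. The constant $1$ is sharp: take $X_j=\pm e_j$ for $j\le m$, where $e_j$ are the standard basis vectors, and $X_j=0$ for $j>m$. For $X_j=\pm a_j$ with equally likely signs, the corollary is the theorem of Bárány and Lovász [BL82] that a subspace of codimension $m$ meets at least $2^{n-m}$ faces of dimension $m$ of the cube $[-1,1]^n$.

## 4. Preliminaries on geometric variables and polar polytopes

For $\zeta>0$ let $t(\zeta)=\ln(1+1/\zeta)$, and let $t(0)=1$. Then for all $\zeta\ge0$ we have
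$$g(\zeta)=\ln(1+\zeta)+\zeta\,t(\zeta),\qquad \frac1{1+\zeta}\le t(\zeta),\qquad \zeta\,t(\zeta)\le1.$$
The geometric random variable with expectation $\zeta>0$ takes the value $k=0,1,\dots$ with probability
$$p(k)=(1+\zeta)^{-1}e^{-t(\zeta)k}.$$
For $\zeta=0$ it is identically $0$, and the formula holds for $k=0$. Its entropy is $g(\zeta)$.

**(4.1) Lemma.** *Let $\zeta\ge0$.*

1. *For $0<s\le1$ we have $g(s\zeta)\ge g(\zeta)+\ln s$.*
2. *Suppose that $0\le q(k)\le p(k)$ for all $k$ and that $\sum_kq(k)=\pi$. Then*
$$\sum_kq(k)\ln\frac1{p(k)}\ \le\ \pi\ln(1+\zeta)+\pi\ln\frac e\pi.$$

*Proof.* We may assume that $\zeta>0$. The derivative of $g(s\zeta)$ in $s$ is $\zeta\,t(s\zeta)\le1/s$, which gives Part 1.

For Part 2, write $t=t(\zeta)$. For every $u\ge0$ we have $\sum_{k:\,tk>u}p(k)\le e^{-u}$. Hence
$$\sum_kq(k)\,tk=\int_0^\infty\sum_{k:\,tk>u}q(k)\,du\ \le\ \int_0^\infty\min\{\pi,e^{-u}\}\,du=\pi\ln\frac e\pi.$$
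Since $\ln(1/p(k))=\ln(1+\zeta)+tk$, the claim follows. ∎

The next lemma is the basic observation of [BH10]. We include the proof to cover the case when some $z_j$ vanish.

**(4.2) Lemma.** *Let $z$ be the maximum point of $g$ on $P(b)$, and let $t_j=t(z_j)$. Let $\xi=(\xi_1,\dots,\xi_n)$ consist of independent geometric variables with expectations $z_j$.*

1. *For every $x\in P(b)$ we have $\sum_jt_jx_j=\sum_jt_jz_j\le n$, and $x_j=0$ whenever $z_j=0$.*
2. *If $y$ is an integer vector with $0\le y\le x$ for some $x\in P(b)$, then $\mathbf{Pr}\{\xi=y\}\ge1/\rho$. If $y\in P(b)$, equality holds.*

*Proof.* The right derivative of $g$ at $0$ is $+\infty$. So if $z_j=0<x_j$ for some $j$, a small step from $z$ towards $x$ increases $g$, which is impossible. Therefore $z+\epsilon(x-z)\in P(b)$ for all small $\epsilon$ of either sign. The derivative of $g$ along this line vanishes at $z$, and $g'(z_j)=t_j$ when $z_j>0$. This gives Part 1.

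For Part 2, we have
$$\ln\mathbf{Pr}\{\xi=y\}=-\sum_j\ln(1+z_j)-\sum_jt_jy_j\ \ge\ -\sum_j\ln(1+z_j)-\sum_jt_jx_j=-g(z),$$
with equality if $y=x$. ∎

**(4.3) Lemma.** *Let $E$ be a real vector space of dimension $d\ge1$. Let $\ell_\alpha\in E^*$ be finitely many linear functionals such that*
$$Q=\{u\in E:\ \ell_\alpha(u)\le1\text{ for all }\alpha\}$$
*is bounded, and let $Q^\circ$ be the convex hull of the $\ell_\alpha$. Then there is a family $\Sigma$ of $d$-element sets of indices such that:*

1. *for $\sigma\in\Sigma$, the functionals $\ell_\alpha$, $\alpha\in\sigma$, form a basis of $E^*$, and the point $u^\sigma$ at which they are all equal to $1$ lies in $Q$;*
2. *the simplices $\Delta_\sigma=\operatorname{conv}(0,\ \ell_\alpha:\alpha\in\sigma)$, $\sigma\in\Sigma$, have union $Q^\circ$, and the cones they span have pairwise disjoint interiors.*

*Proof.* The polytope $Q^\circ$ is the polar of $Q$ and contains $0$ in its interior. Each of its facets has the form $\{c\in Q^\circ:\ c(u)=1\}$ for a vertex $u$ of $Q$. Label each vertex of $Q^\circ$ by one index $\alpha$ such that $\ell_\alpha$ is that vertex, and triangulate the facets without new vertices. Let $\Sigma$ consist of the label sets of the maximal simplices. ∎

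## 5. Proof of Theorem 3.1

**(5.1) Reduction to finitely many values.** Suppose that $X_j=\eta a$, where $\eta$ is a non-constant integer random variable with distribution $p$ and expectation $\zeta$. Put
$$\beta=\mathbf E\max\{\eta-\zeta,0\}=\mathbf E\max\{\zeta-\eta,0\}>0.$$
For integers $u<\zeta<v$, consider the distribution on $\{u,v\}$ with expectation $\zeta$, and give it the weight $p(u)p(v)(v-u)/\beta$. If $\zeta$ is an integer, give the point mass at $\zeta$ the weight $p(\zeta)$. The resulting mixture is $p$. Indeed, it assigns to $u<\zeta$ the mass
$$\sum_{v>\zeta}\frac{p(u)p(v)(v-u)}{\beta}\cdot\frac{v-\zeta}{v-u}=p(u),$$
and similarly for $v>\zeta$.

Choose a component of the mixture independently for each such $j$, and apply the theorem to the chosen distributions. They have the same expectations as the original ones, so Parts 1 and 2 hold. Part 3 follows by averaging over the independent choices. Thus we may assume that every $X_j$ takes finitely many values.

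**(5.2) The construction.** Let $X_j$ take the distinct values $x_{j0},\dots,x_{jd_j}$ with positive probabilities $p_{j0},\dots,p_{jd_j}$. Let $E$ be the space of real arrays $u=(u_{jk})$ satisfying
$$\sum_kp_{jk}u_{jk}=0\quad\text{for all }j,\qquad\text{and}\qquad\sum_{j,k}p_{jk}u_{jk}x_{jk}=0.$$
Its dimension $d$ is at least $d_1+\dots+d_n-m$. If $d=0$, we take $I=\{j:d_j>0\}$ and $V_j=\mathbf EX_j$, and all assertions hold. So let $d\ge1$.

Let $\ell_{jk}\in E^*$ be the functional $u\mapsto u_{jk}$. We have
$$\sum_kp_{jk}\ell_{jk}=0\quad\text{for all }j. \tag{5.2.1}$$
Consequently the set $Q=\{u\in E:\ u_{jk}\le1\text{ for all }j,k\}$ is bounded. Let $\Sigma$ be as in Lemma 4.3, and choose $\sigma\in\Sigma$ at random with probability $\operatorname{vol}\Delta_\sigma/\operatorname{vol}Q^\circ$. Put
$$V_j=\sum_kp_{jk}\bigl(1-u^\sigma_{jk}\bigr)x_{jk}.$$
The coefficients are non-negative and sum to $1$, so $V_j\in K_j$. The last equation defining $E$ gives Part 1.

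By (5.2.1) and linear independence, $\sigma$ contains at most $d_j$ pairs with first index $j$. Let $I$ be the set of $j$ for which it contains fewer than $d_j$. Then
$$|I|\le d_1+\dots+d_n-d\le m.$$
If $j\notin I$, there is exactly one $k$ with $(j,k)\notin\sigma$. All other coefficients in $V_j$ vanish, so $V_j=x_{jk}$. This proves Part 2.

**(5.3) The packing argument.** Fix $S$. For a choice $\kappa=(k_j)_{j\in S}$ with $0\le k_j\le d_j$, put
$$p(\kappa)=\prod_{j\in S}p_{jk_j}\qquad\text{and}\qquad\tau(\kappa)=\{(j,k):\ j\in S,\ k\ne k_j\}.$$
Fix one choice $\kappa$, and let $\Sigma_\kappa$ be the family of all $\sigma\in\Sigma$ containing $\tau(\kappa)$. Part 3 amounts to the inequality
$$\sum_{\sigma\in\Sigma_\kappa}\operatorname{vol}\Delta_\sigma\ \le\ p(\kappa)\operatorname{vol}Q^\circ. \tag{5.3.1}$$
We may assume that $\Sigma_\kappa$ is non-empty.

Let $U\subset E^*$ be the span of all $\ell_{jk}$ with $j\in S$. By (5.2.1), the functionals indexed by $\tau(\kappa)$ span $U$. They are linearly independent, so they form a basis of $U$. Hence all linear relations among the $\ell_{jk}$, $j\in S$, are combinations of the relations (5.2.1).

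For any other choice $\kappa'=(k_j')$, the functionals indexed by $\tau(\kappa')$ also form a basis of $U$. The determinant of the change of basis has absolute value $p(\kappa')/p(\kappa)$. Indeed, if $k'_j\ne k_j$, then $\ell_{jk_j'}$ is replaced by
$$\ell_{jk_j}=-\sum_{k\ne k_j}\frac{p_{jk}}{p_{jk_j}}\,\ell_{jk}.$$

For $\sigma\in\Sigma_\kappa$ and any $\kappa'$, let $\Delta(\sigma,\kappa')$ be the simplex whose vertices are $0$ and the functionals indexed by $(\sigma\setminus\tau(\kappa))\cup\tau(\kappa')$. Then
$$\Delta(\sigma,\kappa')\subset Q^\circ\qquad\text{and}\qquad\operatorname{vol}\Delta(\sigma,\kappa')=\frac{p(\kappa')}{p(\kappa)}\operatorname{vol}\Delta_\sigma. \tag{5.3.2}$$

We claim that these simplices have pairwise disjoint interiors. Suppose that $c$ is interior to both $\Delta(\sigma_1,\kappa_1)$ and $\Delta(\sigma_2,\kappa_2)$. Write
$$c=w_1+y_1=w_2+y_2,$$
where $w_i$ and $y_i$ are combinations, with strictly positive coefficients, of the functionals indexed by $\sigma_i\setminus\tau(\kappa)$ and by $\tau(\kappa_i)$ respectively.

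Since $w_1-w_2\in U$, we can write $w_1-w_2=y'-y''$, where $y'$ and $y''$ are strictly positive combinations of the functionals indexed by $\tau(\kappa)$. The point $w_1+y''=w_2+y'$ is then interior to the cones of both $\sigma_1$ and $\sigma_2$. By Lemma 4.3, $\sigma_1=\sigma_2$.

By linear independence it follows that $w_1=w_2$, and so $y_1=y_2$. Hence, for each $j\in S$, the coefficient vectors of $y_1$ and $y_2$ with respect to $\ell_{j0},\dots,\ell_{jd_j}$ differ by a multiple of the positive vector $(p_{j0},\dots,p_{jd_j})$. Both are non-negative and have exactly one zero entry, so they coincide. Therefore $\kappa_1=\kappa_2$, and the claim is proved.

Summing (5.3.2) over all $\sigma\in\Sigma_\kappa$ and all $\kappa'$, and using $\sum_{\kappa'}p(\kappa')=1$, we obtain (5.3.1). ∎

## 6. Proofs of Theorems 1.1 and 1.2

**(6.1) Proof of Theorem 1.2.** The upper bound follows from Part 2 of Lemma 4.2.

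For the lower bound, let
$$s=\frac n{n+m}.$$
Let $\eta_1,\dots,\eta_n$ be independent geometric variables with expectations $sz_j$, and let $p_j$ be the distribution of $\eta_j$. We apply Theorem 3.1 to $X_j=\eta_ja_j$. Since $P(b)$ is bounded, $a_j\ne0$, and we can write $V_j=v_ja_j$ with $v_j\ge0$. Thus $v=(v_1,\dots,v_n)$ satisfies $Av=sb$, and $v_j$ is an integer for $j\notin I$. In particular,
$$v+(1-s)z\in P(b). \tag{6.1.1}$$

Put $k_j=1+\lfloor(1-s)z_j\rfloor$, and define a random integer vector $Y$ as follows. For $j\notin I$, let $Y_j=v_j$. For $j\in I$, choose $Y_j$ independently and uniformly from $\{0,\dots,k_j-1\}$. By (6.1.1), the vector $Y$ is always one of those counted by $L(b)$. The set $I$ takes at most $\sum_{i\le m}\binom ni\le(en/m)^m$ values. Hence the entropy of the pair $(I,Y)$ satisfies
$$\mathbf H(I,Y)\ \le\ \ln L(b)+m\ln\frac{en}m. \tag{6.1.2}$$

We now bound this entropy from below. Part 3 of Theorem 3.1, applied to the complement of a set $J$, gives
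$$\mathbf{Pr}\{I=J,\ Y=y\}\ \le\ \prod_{j\notin J}p_j(y_j)\prod_{j\in J}\frac1{k_j}.$$
Put $\pi_j=\mathbf{Pr}\{j\in I\}$. Taking logarithms and expectations, we get
$$\mathbf H(I,Y)\ \ge\ \sum_{j=1}^n\left(\pi_j\ln k_j+\sum_k\mathbf{Pr}\{j\notin I,\ v_j=k\}\ln\frac1{p_j(k)}\right).$$

By Part 3 of Theorem 3.1 with $S=\{j\}$, the numbers
$$q_j(k)=p_j(k)-\mathbf{Pr}\{j\notin I,\ v_j=k\}$$
satisfy $0\le q_j(k)\le p_j(k)$. They sum to $\pi_j$. The entropy of $p_j$ is $g(sz_j)$, so Part 2 of Lemma 4.1 yields
$$\mathbf H(I,Y)\ \ge\ \sum_{j=1}^n\left(g(sz_j)+\pi_j\ln\frac{k_j}{1+sz_j}-\pi_j\ln\frac e{\pi_j}\right). \tag{6.1.3}$$

We estimate the three terms separately. By Part 1 of Lemma 4.1,
$$\sum_jg(sz_j)\ \ge\ \ln\rho+n\ln s\ \ge\ \ln\rho-m.$$
Since $k_j\ge1$ and $k_j\ge(1-s)z_j$, we have $1+sz_j\le k_j/(1-s)$. Also $\sum_j\pi_j=\mathbf E|I|\le m\le n$. Therefore
$$\sum_j\pi_j\ln\frac{k_j}{1+sz_j}\ \ge\ m\ln(1-s)\ \ge\ -m\ln\frac{2n}m.$$
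Finally, the function $\pi\ln(e/\pi)$ is concave and increasing on $[0,1]$, so
$$\sum_j\pi_j\ln\frac e{\pi_j}\ \le\ m\ln\frac{en}m.$$

Substituting these bounds into (6.1.3) and comparing with (6.1.2), we obtain
$$\ln L(b)\ \ge\ \ln\rho-m\ln2-3m\ln\frac{en}m,$$
as required. ∎

To pass from $L(b)$ to $\#(b)$, we count the possible remainders $b-Ay$. The way we represent a remainder is taken from the proof of the integer Carathéodory theorem by Cook, Fonlupt and Schrijver [CFS86].

**(6.2) Lemma.** *Let $A$ be normal, let $b\in\mathcal C\cap\Lambda$, and let*
$$R=\{r\in\mathcal C\cap\Lambda:\ b-r\in\mathcal C\}.$$
*Then $|R|\le4^m(en/m)^{3m}\,\delta$.*

*Proof.* Let $r\in R$. Choose a vertex $w$ of $P(r)$ that maximizes $w_1+\dots+w_n$. The support of $w$ lies in some basis $J$. Let $k$ be the integer vector with $k_j=\lfloor w_j\rfloor$.

The vector $r-Ak=A(w-k)$ lies in $\mathcal C\cap\Lambda$. By normality, it equals $Au$ for a non-negative integer vector $u$. Since $k+u\in P(r)$, the choice of $w$ gives
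$$\sum_ju_j\ \le\ \sum_j(w_j-k_j)\ \le\ m.$$
Since $b-r\in\mathcal C$, we have $w\le x$ for some $x\in P(b)$. By Part 1 of Lemma 4.2,
$$\sum_{j\in J}\frac{k_j}{1+z_j}\ \le\ \sum_jt_jx_j\ \le\ n.$$

The vector $r=A(k+u)$ is determined by $J$, $u$ and $k$. There are at most $\binom nm\le(en/m)^m$ choices for $J$, and at most $\binom{n+m}m\le(2en/m)^m$ choices for $u$. Given $J$, the unit cubes $k+[0,1]^J$ have disjoint interiors and lie in the simplex
$$\Bigl\{x\in\mathbb R^J:\ x\ge0,\ \ \sum_{j\in J}\frac{x_j}{1+z_j}\le n+m\Bigr\}.$$
So the number of choices for $k$ is at most the volume of this simplex, which is
$$\frac{(n+m)^m}{m!}\prod_{j\in J}(1+z_j)\ \le\ \left(\frac{2en}m\right)^m\delta.$$
Multiplying the three bounds completes the proof. ∎

**(6.3) Proof of Theorem 1.1.** We first recall Shapiro's argument for the upper bound. Let $\xi$ be as in Lemma 4.2, so that $\mathbf{Pr}\{A\xi=b\}=\#(b)/\rho$. Let $J$ be a basis. Given the values of $\xi_j$ for $j\notin J$, the equation $A\xi=b$ leaves at most one possibility for $(\xi_j)_{j\in J}$. Its probability is at most $\prod_{j\in J}(1+z_j)^{-1}$. Hence $\#(b)\le\rho/\delta$.

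For the lower bound, note that a non-negative integer vector $y$ is counted by $L(b)$ if and only if $b-Ay\in\mathcal C$. In that case $b-Ay\in R$. Therefore
$$L(b)=\sum_{r\in R}\#(b-r).$$
By normality, each $r\in R$ equals $Au$ for a non-negative integer vector $u$. The map $y\mapsto y+u$ injects the integer points of $P(b-r)$ into those of $P(b)$. Hence $L(b)\le|R|\,\#(b)$.

Theorem 1.2 and Lemma 6.2 now give
$$\#(b)\ \ge\ 8^{-m}\left(\frac m{en}\right)^{6m}\frac\rho\delta\ \ge\ \left(\frac m{4n}\right)^{6m}\frac\rho\delta,$$
because $8e^6<4^6$. ∎

## 7. Proof of Theorem 1.3

We use the following theorem of Petrank [Pet94] on three-dimensional matching. There are constants $B\ge3$ and $\gamma>0$ for which the following problem is NP-hard. We are given three disjoint sets of size $q$ and a family of triples, each triple containing one element of each set and each element lying in at most $B$ triples. We must distinguish the case where there are $q$ disjoint triples from the case where every family of disjoint triples has at most $(1-\gamma)q$ members.

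Given such an instance, let $m=3q$. Let $h\ge\max\{4B,\,2^{2B/\gamma}\}$ be an integer bounded by a polynomial in $q$. Let the columns of $A$ be the $m$ standard basis vectors together with $h$ copies of the incidence vector of each triple.

The columns generate the semigroup of all non-negative integer vectors in $\mathbb R^m$, so $A$ is normal. There are at most $Bq$ triples, so $n/m\le1+hB/3\le hB$. For $b=(1,\dots,1)$ we have
$$\#(b)=\sum_{\mathcal M}h^{|\mathcal M|},$$
where $\mathcal M$ runs over the families of disjoint triples.

In the first case $\#(b)\ge h^q$. In the second case
$$\#(b)\ \le\ 2^{Bq}h^{(1-\gamma)q}\ \le\ h^{(1-\gamma/2)q}.$$
Put $\epsilon=\gamma/25$. Then
$$\left(\frac{4n}m\right)^{2\epsilon m}\le(4hB)^{6\epsilon q}\le h^{12\epsilon q}<h^{\gamma q/2}.$$
So an approximation of $\#(b)$ within a factor of $(4n/m)^{\epsilon m}$ distinguishes the two cases. ∎
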